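# A Dimension Count for the Limits of Maximally Superintegrable Systems in 3D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capel, Kress and Post proved that every nondegenerate second-order superintegrable system on a conformally flat 3D complex Riemannian manifold is a limit of the generic system on the sphere. We give a short proof from the definitions. Such a system is determined by 15 initial values, and the conformal and Stäckel transforms of the generic system already form a 15-dimensional family. No classification, case analysis or computer algebra is used.

## 1 Introduction

Second-order superintegrable systems are organized by the limits between them. In two dimensions the nondegenerate systems all descend from one system on the sphere. This picture has its origin in the work of Bôcher [1], and Kalnins, Miller and Post [7] made it explicit and related it to the Askey scheme.

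The corresponding theorem in three dimensions is due to Capel, Kress and Post [3]. Their proof has three layers:

1. The structure theory of [5, 6], including the theorem that five constants of the motion imply a sixth, reduces a system to initial values at a point.
2. The classification of Capel and Kress [2], which rests on Gröbner basis computations, sorts these values into ten classes.
3. The classes are joined by thirteen separately constructed limits.

Later work describes the limits as Bôcher contractions [4], recasts the structure theory in tensor form [9, 10], and recovers the known 3D systems from Frobenius algebras [11]. In these treatments the completeness of the list of systems is still taken from the classification.

Our purpose is to remove the second and third layers and to do the first by hand. A metric together with its family of potentials depends continuously on 15 initial values. The transforms of the generic system depend on $10+5$ parameters, which can be read off, up to finitely many choices, from the potentials and the metric. Their initial values are therefore dense in $\mathbb C^{15}$, and this gives the theorem.

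Several ingredients are borrowed. The reduction to initial values is an idea of Kalnins, Kress and Miller [5], and Section 2 is a short derivation of it in the covariant language of [9, 10, 11]. Pentaspherical coordinates are used as in [1, 4, 6]. The view of contractions as boundary points of orbits is suggested in [8, 10]. What we add is the dimension count, which obtains the density of the generic class without classifying, and the use of Lemma 1 to close the structure equations from five constants of the motion. None of the results of these papers is used in the proofs.

Section 2 shows that a system depends continuously on its initial values. Section 3 contains the dimension count and the theorem, and gives explicit equations for the coordinate changes. Section 4 makes some closing remarks.

## 2 Initial values of superintegrable systems

We work with holomorphic functions near a point of $\mathbb C^3$. Consider the metric $g=\lambda(x)\,dx\cdot dx$, with Levi-Civita connection $\nabla$, and the Hamiltonian
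$$\mathcal H=\frac{p\cdot p}{\lambda}+V .$$
A function $K^{ij}p_ip_j+W$ is a constant of the motion exactly when $K$ is a Killing tensor and $dW=K\,dV$. The function $W$ exists when the Bertrand–Darboux (BD) equation $d(K\,dV)=0$ holds.

The systems considered in [3] are the following. A **nondegenerate system** consists of $\lambda$, a five-dimensional space $\mathcal V$ of potentials containing the constants, and five functionally linearly independent Killing tensors, one of them $g$, each satisfying the BD equation for every $V\in\mathcal V$. A point is **regular** if these objects are holomorphic there, $\lambda\neq0$, and the five tensors are linearly independent there. We take the origin to be regular. Functional independence of the constants of the motion will not be needed.

In this section $\langle\,,\rangle$ denotes $g$, and tensors are written as matrices in an orthonormal frame. We put $w\wedge z=wz^T-zw^T$, and $\hat\xi$ is the skew matrix $\eta\mapsto\xi\times\eta$.

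### 2.1 A lemma on matrices

**Lemma 1.** *Let $\mathcal K$ be a five-dimensional space of symmetric $3\times3$ matrices, and let $N$ be symmetric.*

*(a) If $N$ commutes with $\mathcal K$, then $N$ is scalar.*

*(b) Let $M(\xi)$ be a symmetric matrix whose entries are quadratic forms in $\xi$. If*
$$[K,M(\xi)]=([N,K]\xi)\wedge\xi\qquad\text{for all }K\in\mathcal K,\ \xi\in\mathbb C^3,$$
*then $N$ and $M(\xi)$ are scalar.*

*Proof.* In case (a) put $M=N$. In both cases $\operatorname{tr}(K[M,\hat\xi])=\operatorname{tr}([K,M]\hat\xi)=0$ for $K\in\mathcal K$, because $\hat\xi\xi=0$. The symmetric matrix $[M,\hat\xi]$ is also trace-orthogonal to $\xi\xi^T$. For generic $\xi$, the space $\mathcal K$ and $\xi\xi^T$ span all symmetric matrices. Hence $[M,\hat\xi]=0$ identically.

In case (a) this gives $\xi\times N\xi=0$ for all $\xi$, so $N$ is scalar.

In case (b), rotating a non-null $\xi$ onto a coordinate axis shows that $M=m(\xi)I+s(\xi)\xi\xi^T$. Since
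$$s=\frac{M_{12}}{\xi_1\xi_2}=\frac{M_{13}}{\xi_1\xi_3}=\frac{M_{23}}{\xi_2\xi_3},$$
and the denominators have no common factor, $s$ is constant. The hypothesis now reads $\big(([N,K]-sK)\xi\big)\wedge\xi=0$, so $[N,K]-sK$ is scalar for every $K\in\mathcal K$. Its symmetric part gives $s=0$, and its skew part gives $[N,K]=0$. Now apply (a). ∎

### 2.2 The linear equations

Write $v=\operatorname{grad}V$ and $R_{wz}=\nabla_w\nabla_z-\nabla_z\nabla_w$. A totally symmetric tensor $c$ defines symmetric matrices $L_w$ by $\langle L_wz,\xi\rangle=c(w,z,\xi)$. Note that $L_wz=L_zw$.

**Lemma 2.** *A nondegenerate system has a totally symmetric tensor $c$ and a matrix $B$ such that each $V\in\mathcal V$ satisfies, with some function $\mu$,*
$$\nabla_wv=3L_wv+\mu w,\qquad \operatorname{grad}\mu=Bv. \tag{1}$$
*The values of $(V,v,\mu)$ at a regular point are arbitrary and determine $V$. Every Killing tensor that satisfies the BD equation for all of $\mathcal V$ obeys*
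$$(\nabla_zK)(\xi,\eta)=2K(z,L_\xi\eta)-K(\xi,L_z\eta)-K(\eta,L_z\xi). \tag{2}$$

*Proof.* The BD equations express $[K,\nabla^2V]$ linearly in $v$. By Lemma 1(a) they can be solved for the trace-free part of the Hessian:
$$\nabla^2V(z,\xi)=T(z,\xi,v)+\mu\langle z,\xi\rangle ,$$
with $T$ holomorphic and independent of $V$. The Ricci identity for $v$ then expresses $(\nabla_w\mu)z-(\nabla_z\mu)w$ linearly in $v$ and $\mu$, and a trace gives $\operatorname{grad}\mu=Bv+\mu\beta$ for some $B$ and $\beta$. So the values of $(V,v,\mu)$ at a point determine $V$. They are arbitrary because $\dim\mathcal V=5$.

Let $V_*$ be the potential with values $(0,0,1)$ at a given point. At that point $\nabla^3V_*$ is totally symmetric, by the Ricci identity, and we define
$$3c(z,\xi,w):=\nabla^3V_*(z,\xi,w)=T(z,\xi,w)+\langle z,\xi\rangle\langle\beta,w\rangle. \tag{3}$$
Replacing $\mu$ by $\mu-\langle\beta,v\rangle$ replaces $T$ by $3c$. Then (3) forces the new $\beta$ to vanish, which gives (1).

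By (1), the BD equation says that $(\nabla_wK)(z,v)+3K(z,L_wv)$ is symmetric in $w,z$, for every vector $v$. Equivalently,
$$(\nabla_wK)(z,v)-3K(w,L_zv)$$
is symmetric in $w,z$. It is also symmetric in $z,v$, so it equals its total symmetrization. The symmetrization of $\nabla K$ is zero because $K$ is Killing, and (2) follows. ∎

### 2.3 Closure of the structure equations

In three dimensions, a tensor with the symmetries of a curvature tensor is determined by its Schouten tensor. Both $R_{wz}$ and $[L_w,L_z]$ have these symmetries. So, with $\omega=w\wedge z$,
$$R_{wz}=\omega P+P\omega,\qquad [L_w,L_z]=\omega A+A\omega,$$
where $P$ is the Schouten tensor of $g$ and $A$ is a symmetric matrix quadratic in $c$. Below, "polynomial" means given by a polynomial that is the same for all systems.

**Proposition 3.** *There is a function $\kappa$ with $P=3A+\kappa I$. The tensors $B$, $\nabla c$ and $\nabla\kappa$ are polynomial in $c$ and $\kappa$.*

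*Proof.* We apply the Ricci identity first to $v$ and then to $K$. Put $D=(\nabla_wL)_z-(\nabla_zL)_w$, a symmetric matrix, and $Q=P+9A$.

By (1), $R_{wz}=3D-9[L_w,L_z]-\omega B$, that is,
$$3D=[Q,\omega]+\omega C,\qquad C=B+2Q.$$
As $D$ and $[Q,\omega]$ are symmetric, $\hat\xi C$ is symmetric for every $\xi$. Thus $\hat\xi C\xi=(\hat\xi C)^T\xi=0$, so $C$ is scalar. Then $\hat\xi C$ is also skew, so $C=0$. Therefore $B=-2Q$ and $3D=[Q,\omega]$, which gives
$$R_{wz}+[L_w,L_z]-D=\omega G+N\omega,\qquad G=\tfrac43P+4A,\quad N=\tfrac23P-2A. \tag{4}$$

Next set $\eta=\xi$ in (2), differentiate, and use (2) again. Up to terms symmetric in $w,z$,
$$\begin{aligned}\tfrac12(\nabla_w\nabla_zK)(\xi,\xi)={}&K\big(z,(\nabla_wL)_\xi\xi-L_wL_\xi\xi\big)+2K\big(w,L_zL_\xi\xi-L_\xi^2z\big)\\&+K\big(\xi,L_wL_z\xi-(\nabla_wL)_z\xi\big).\end{aligned}$$
Subtracting the same expression with $w,z$ exchanged must give $-K(\xi,R_{wz}\xi)$. Define a matrix $E$, quadratic in $\xi$, by
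$$Ew=(\nabla_wL)_\xi\xi-3L_wL_\xi\xi+2L_\xi^2w .$$
By (4), the resulting identity is
$$K(w,Ez)-K(z,Ew)=K\big(\xi,(\omega G+N\omega)\xi\big),$$
or, in matrix form,
$$KE-E^TK=K\xi\wedge G\xi+NK\xi\wedge\xi .$$
With $M=E-\xi(G\xi)^T-(N\xi)\xi^T$ this becomes
$$KM-M^TK=([N,K]\xi)\wedge\xi .$$

The choice $K=I$ shows that $M$ is symmetric. By Lemma 1(b), $N$ is scalar and $M=m(\xi)I$ for a quadratic form $m$. The first fact says that $P=3A+\kappa I$, so $B$, $G$ and $N$ are polynomial in $c,\kappa$. The second, after polarization in $\xi$, says that
$$(\nabla_wc)(\xi,\eta,z)=m(\xi,\eta)\langle w,z\rangle+(\text{polynomial in }c,\kappa).$$
The left side is symmetric in $\eta,z$. Antisymmetrize in this pair and contract $w$ with $z$. This shows that $2m(\xi,\eta)$ is polynomial in $c,\kappa$, and hence so is $\nabla c$.

Finally, the contracted Bianchi identity $\operatorname{div}P=d\operatorname{tr}P$ gives $2\,d\kappa=3(\operatorname{div}A-d\operatorname{tr}A)$, which is polynomial in $c$ and $\nabla c$. ∎

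Collect the coordinate components of these quantities into
$$u=(\lambda,\ d\lambda,\ \kappa,\ c)\in\mathbb C^*\times\mathbb C^3\times\mathbb C\times\mathbb C^{10}\subset\mathbb C^{15},$$
and call $u(0)$ the **initial value** of the system.

**Corollary 4.** *The initial value determines $\lambda$ and $\mathcal V$. If the initial values of a family of systems converge to that of a given system, then, uniformly on a fixed ball about the origin, $\lambda$ converges, and so do the solutions of (1) and (2) with fixed values at the origin.*

*Proof.* With $\lambda=e^{2f}$, the Schouten tensor is
$$P_{ij}=-f_{,ij}+f_{,i}f_{,j}-\tfrac12\delta_{ij}\textstyle\sum_kf_{,k}^2 .$$
So $P=3A+\kappa I$ expresses the second derivatives of $\lambda$ in terms of $u$. With Proposition 3, every system therefore satisfies the same equations $\partial_iu=F_i(u)$, where $F_i$ is polynomial in $u$ and $1/\lambda$. The coefficients of the linear equations (1) and (2) are also of this form.

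Along the rays $t\mapsto tx$ all these equations are ordinary differential equations. Their solutions at $t=1$ are unique, and holomorphic in $x$ and the initial values, for $x$ in a small ball and $u(0)$ near the given value. In particular the systems of the family extend holomorphically to this ball, and they converge there. ∎

**Example.** For the isotropic oscillator, $\lambda=1$ and $\mathcal V$ is spanned by $1,x_1,x_2,x_3,x\cdot x$. The Hessians are scalar, so $c=0$ and $\kappa=0$.

## 3 Contractions

### 3.1 The generic system and its transforms

Introduce the pentaspherical coordinates
$$X(x)=\big(2x_1,\ 2x_2,\ 2x_3,\ 1-x\cdot x,\ i(1+x\cdot x)\big),$$
for which $X\cdot X=0$ and $dX\cdot dX=4\,dx\cdot dx$. For $\gamma\in\mathrm{SO}_5(\mathbb C)$ and $a\in\mathbb C^5$ put
$$Y=\gamma X,\qquad U_a=\sum_{j=1}^5\frac{a_j}{Y_j^2},\qquad \mathcal U_\gamma=\{U_a: a\in\mathbb C^5\}.$$

The space $\mathcal U_I$ is the generic potential $V_{\rm SW}$ of [3]. Dividing $p\cdot p+U_a$ by $4/(1+x\cdot x)^2\in\mathcal U_I$ gives the generic system on the unit sphere in stereographic coordinates.

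For general $\gamma$, the relation $\gamma X(x)=\sigma(x)X(y)$ defines a conformal change of coordinates $x\mapsto y$, with $dx\cdot dx=\sigma^2dy\cdot dy$. Under it,
$$p_x\cdot p_x+U_a(x)=\sigma^{-2}\Big(p_y\cdot p_y+\sum_ja_jX_j(y)^{-2}\Big).$$
So $\mathcal U_\gamma$ is the generic potential in new coordinates, and
$$\mathcal H=\frac{p\cdot p+U_a}{U_b},\qquad\text{with}\quad \lambda=U_b,\quad\mathcal V=U_b^{-1}\,\mathcal U_\gamma, \tag{5}$$
is a Stäckel transform of the generic system. Let $Z$ be the set of $(\gamma,b)$ for which $U_b(0)$ and all $Y_j(0)$ are nonzero. It is a nonempty Zariski open subset of $\mathrm{SO}_5(\mathbb C)\times\mathbb C^5$, hence an irreducible variety of dimension $15$.

Put $n=(0,0,0,-2,2i)$ and $\nu=\gamma n$. Then
$$Y_{j,kl}=\nu_j\delta_{kl},\qquad \partial Y_j\cdot\partial Y_k=4\delta_{jk}+\nu_jY_k+\nu_kY_j, \tag{6}$$
where $\partial$ is the Euclidean gradient. These identities are immediate for $\gamma=I$ and are preserved by $\mathrm{SO}_5(\mathbb C)$.

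By (6), each $Y_j$ is either a nonconstant linear polynomial or has leading term a nonzero multiple of $x\cdot x$. Hence it is irreducible. The $Y_j$ are linearly independent, so the five functions $Y_j^{-2}$ have distinct polar surfaces, and $\dim\mathcal U_\gamma=5$.

The next fact is classical, and we include its proof for completeness.

**Lemma 5.** *For $(\gamma,b)\in Z$, the system (5) is nondegenerate and regular at the origin. The values at the origin of its Killing tensors span all symmetric matrices.*

*Proof.* Along the flow of $\frac12(p\cdot p+U_a)$ on its zero level, (6) gives
$$\ddot Y_j=4a_jY_j^{-3}+hY_j,\qquad h=\sum_ka_k\nu_kY_k^{-3}.$$
Put $J_{jk}=Y_j\dot Y_k-Y_k\dot Y_j$, where $\dot Y_j=p\cdot\partial Y_j$. Then $\dot J_{jk}=4a_kY_j/Y_k^3-4a_jY_k/Y_j^3$, so the Ermakov invariants
$$I_{jk}(a)=J_{jk}^2+4a_jY_k^2/Y_j^2+4a_kY_j^2/Y_k^2$$
are conserved. On a level $\mathcal H=e$, the flow of $\mathcal H$ is a reparametrization of this flow with $a$ replaced by $a-eb$. Hence $I_{jk}(a-\mathcal Hb)$ is a constant of the motion of $\mathcal H$. Its quadratic part is independent of $a$ and equals $J_{jk}^2$ modulo $p\cdot p$.

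Write $J_{jk}=Y_jY_k(\ell_k-\ell_j)$ with $\ell_j=\dot Y_j/Y_j$. The map $x\mapsto[Y(x)]\in\mathbb P^4$ is an immersion, so at the origin the differences $\ell_j-\ell_5$ span the linear forms in $p$. By polarization, the squares $(\ell_k-\ell_j)^2$ span the quadratic forms. ∎

### 3.2 The dimension count

**Proposition 6.** *The initial values of the systems (5) contain a nonempty Zariski open subset of $\mathbb C^{15}$.*

*Proof.* Let $\Phi\colon Z\to\mathbb C^{15}$ send $(\gamma,b)$ to the initial value of (5). This is a morphism of varieties. Indeed, $c(0)$ is given by (3), where $V_*$ is the unique solution of linear equations with coefficients regular on $Z$, and $\kappa=\frac13\operatorname{tr}(P-3A)$.

By Corollary 4, $\Phi(\gamma,b)$ determines $U_b=\lambda$ and the space of rational functions $\mathcal U_\gamma=\lambda\mathcal V$. The poles of this space determine the $Y_j$ up to order and scale. The rows of $\gamma$ are unit vectors, so they are determined up to order and sign. Then $U_b$ determines $b$.

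Thus $\Phi$ has finite fibres. By Chevalley's theorem and the theorem on fibre dimensions, its image is a constructible set of dimension $\dim Z=15$. Such a subset of $\mathbb C^{15}$ contains a nonempty Zariski open set. ∎

### 3.3 The limits

**Theorem 7.** *Every nondegenerate system $(\lambda,\mathcal V)$ is a limit of the generic system on the sphere. More precisely, there are matrices $\gamma_\epsilon\in\mathrm{SO}_5(\mathbb C)$, meromorphic in $\epsilon$ at $0$, and linear isomorphisms $\mathcal V\to\mathcal U_{\gamma_\epsilon}$, $V\mapsto U^V_\epsilon$, with the following properties as $\epsilon\to0$.*

*(i) Uniformly on a ball about the regular point, $U_\epsilon^V\to\lambda V$. In particular,*
$$\mathcal H_\epsilon=\frac{p\cdot p+U^V_\epsilon}{U^1_\epsilon}\longrightarrow\frac{p\cdot p}{\lambda}+V .$$

*(ii) Each of the five constants of the motion is a limit of second-order constants of the motion of $\mathcal H_\epsilon$.*

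*(iii) After one fixed conformal transformation of the given system, the coordinate changes $\gamma_\epsilon$ may be taken to consist of rotations, scalings and translations, as in [3].*

*Proof.* Let $u_0$ be the initial value of the system. Choose a line through $u_0$ that meets the open set of Proposition 6. All but finitely many of its points lie in the image of $\Phi$, so some irreducible curve in $Z$ maps dominantly to the line. On the smooth projective model of this curve, choose a point over $u_0$ and a local coordinate $\epsilon$ centred there. This gives $(\gamma_\epsilon,b_\epsilon)\in Z$ for small $\epsilon\ne0$, meromorphic at $0$, with $\Phi(\gamma_\epsilon,b_\epsilon)\to u_0$.

Let $(\lambda_\epsilon,\mathcal V_\epsilon)$ be the corresponding systems (5). For $V\in\mathcal V$, let $V_\epsilon\in\mathcal V_\epsilon$ have the same values $(V,v,\mu)$ at the origin, and put $U^V_\epsilon=\lambda_\epsilon V_\epsilon$. Corollary 4 gives (i).

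For a constant of the motion $K^{ij}p_ip_j+W$, Lemma 5 supplies Killing tensors $K_\epsilon$ of these systems with $K_\epsilon(0)=K(0)$. By Corollary 4, $K_\epsilon\to K$. Integrating $dW_\epsilon=K_\epsilon\,dV_\epsilon$ with $W_\epsilon(0)=W(0)$ gives (ii).

For (iii), note that $\sigma=-\frac14n\cdot\gamma X$. If $\gamma$ preserves the null line $[n]$, then $\sigma$ is constant, and $x\mapsto y$ is composed of a rotation, a scaling and a translation. The meromorphic curve $[\gamma_\epsilon^{-1}n]$ in the projective quadric extends holomorphically to $\epsilon=0$. Since $\mathrm{SO}_5(\mathbb C)$ is transitive on the quadric, the curve lifts to matrices $\delta_\epsilon\in\mathrm{SO}_5(\mathbb C)$, holomorphic at $0$, with $[\delta_\epsilon n]=[\gamma_\epsilon^{-1}n]$. Then $\gamma_\epsilon\delta_\epsilon$ preserves $[n]$. Moreover $\mathcal U_{\gamma_\epsilon\delta_\epsilon}$ is the transform of $\mathcal U_{\gamma_\epsilon}$ by $\delta_\epsilon$. So it converges to the transform of $\lambda\mathcal V$ by $\delta_0$, locally uniformly on the preimage of the ball. ∎

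### 3.4 Equations for the coordinate changes

The proof is complete, but it is useful to record how to find $\gamma_\epsilon$. The space $\lambda\mathcal V$ contains exactly one function of the form
$$x\cdot x+\phi(x)+O(x^4)$$
with $\phi$ a cubic form, namely $2\lambda V_*/\lambda(0)^2$. By (3), at the origin
$$c(\xi,\xi,\xi)=\lambda\,\phi(\xi)-\tfrac32(\xi\cdot\xi)\,d\lambda(\xi).$$
Given $\lambda$, $d\lambda$ and $c$, knowing $\kappa$ is equivalent to knowing the scalar curvature, and hence $\sum_k\lambda_{,kk}$. So the initial value may be replaced by $(\lambda,d\lambda,\sum_k\lambda_{,kk},\phi)$.

For the systems (5), the first five of these numbers can be set freely by solving linear equations for $b$. To compute $\phi$, put $q=Y(0)$ and expand $\frac1{16}\sum_jq_j^4/Y_j^2$, using $q\cdot q=0$, $q\cdot Y=-2\,x\cdot x$ and $Y\cdot Y=0$. This gives
$$\phi_\gamma(x)=-2\sum_{j=1}^5\frac{(\gamma_{j1}x_1+\gamma_{j2}x_2+\gamma_{j3}x_3)^3}{\gamma_{j4}+i\gamma_{j5}} .$$

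To reach a system with cubic $\phi$, choose a general cubic $\psi$ and solve
$$\phi_\gamma=\phi+t\psi,\qquad\gamma\in\mathrm{SO}_5(\mathbb C).$$
These are ten algebraic equations on a ten-dimensional group. By Proposition 6 they are solvable for all but finitely many $t$. Any branch of solutions as $t\to0$ is a contraction, with $\epsilon$ a suitable root of $t$.

**Example.** Composing a fixed $\gamma$ with the scaling $x\mapsto\epsilon x$ replaces $\phi_\gamma$ by $\epsilon\phi_\gamma$. The limit $\phi=0$ is the isotropic oscillator.

## 4 Conclusion

Every nondegenerate system is reached from the generic one in a single limit, together with its metric and its constants of the motion. The ten normal forms, and the limits among the non-generic ones, are not needed for this, and we have not rederived them. They can be found in [2, 3].

The argument also recovers the theorem of [5] that five constants of the motion imply a sixth. In the proof of Theorem 7(ii), the value $K_\epsilon(0)$ may be any fixed symmetric matrix, and the Killing and BD equations pass to the limit.

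The analogous statement in higher dimensions is recorded as a conjecture in [11]. There the initial values are subject to quadratic constraints [10], so they no longer fill an open subset of an affine space. Extending the dimension count would require control of the irreducible components of the variety that these constraints define.

## References

[1] Bôcher M., *Ueber die Reihenentwickelungen der Potentialtheorie*, Teubner, Leipzig, 1894.

[2] Capel J.J., Kress J.M., Invariant classification of second-order conformally flat superintegrable systems, *J. Phys. A* **47** (2014), 495202, arXiv:1406.3136.

[3] Capel J.J., Kress J.M., Post S., Invariant classification and limits of maximally superintegrable systems in 3D, *SIGMA* **11** (2015), 038, arXiv:1501.06601.

[4] Escobar-Ruiz M.A., Miller W. Jr., Toward a classification of semidegenerate 3D superintegrable systems, arXiv:1611.02977.

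[5] Kalnins E.G., Kress J.M., Miller W. Jr., Second order superintegrable systems in conformally flat spaces. III. Three-dimensional classical structure theory, *J. Math. Phys.* **46** (2005), 103507.

[6] Kalnins E.G., Kress J.M., Miller W. Jr., Post S., Laplace-type equations as conformal superintegrable systems, arXiv:0908.4316.

[7] Kalnins E.G., Miller W. Jr., Post S., Contractions of 2D 2nd order quantum superintegrable systems and the Askey scheme for hypergeometric orthogonal polynomials, *SIGMA* **9** (2013), 057, arXiv:1212.4766.

[8] Kress J., Schöbel K., An algebraic geometric classification of superintegrable systems in the Euclidean plane, arXiv:1602.07890.

[9] Kress J., Schöbel K., Vollmer A., An algebraic geometric foundation for a classification of superintegrable systems in arbitrary dimension, arXiv:1911.11925.

[10] Kress J., Schöbel K., Vollmer A., Algebraic conditions for conformal superintegrability in arbitrary dimension, arXiv:2006.15696.

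[11] Vollmer A., Second-order superintegrable systems from semi-simple and nilpotent Frobenius structures, arXiv:2601.01978.
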